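\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbb P}
\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\smallskip\noindent\emph{#1}\quad}

\title{Smooth parts of consecutive integers\\ and a conjecture of Erd\H{o}s}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F(k)$ be the largest integer such that some $k$ consecutive positive integers all have $k$-smooth part at least $F(k)$. Erd\H{o}s proved that $F(k)\le(1+o(1))k$, conjectured that $F(k)=o(k)$, and asked for the true order of magnitude. We disprove the conjecture: there is a constant $c>0$ such that $ck\le F(k)<k/4$ for all large $k$. The lower bound comes from a linear configuration of $29$ primes whose multiples up to $k$ can be covered by residue classes modulo only $28$ of them. We also describe every block whose smooth parts are all $\gg k$. Apart from $o(k)$ exceptions, these smooth parts are themselves consecutive integers, in increasing or decreasing order. The proof uses the large sieve to produce residue restrictions, and the pair count behind Gallagher's larger sieve to turn them into a rational approximation.
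\end{abstract}

\section{Introduction}

For a positive integer $m$, the \emph{$k$-smooth part} $S_k(m)$ is the largest divisor of $m$ with no prime factor exceeding $k$. Put
\[
 F(k)=\max_{n\ge0}\ \min_{1\le i\le k}S_k(n+i).
\]
Thus every block of $k$ consecutive positive integers has a term whose $k$-smooth part is at most $F(k)$, and no smaller number has this property.

Terms with small smooth part are the starting point of the theorem of Erd\H{o}s and Selfridge~\cite{ES} that a product of consecutive integers is never a perfect power, and of its recent extensions to arithmetic progressions by Pratt~\cite{P} and Xu~\cite{X}. Erd\H{o}s~\cite{E} studied $F(k)$, which he denoted by $F(k,k)$, and showed that
\begin{equation}\label{eq:erdos}
 \exp\Bigl(\frac{c_0\log k\,\log\log\log k}{\log\log k}\Bigr)\le F(k)\le(1+o(1))k
\end{equation}
for some $c_0>0$. He conjectured that
\begin{equation}\label{eq:conj}
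 \lim_{k\to\infty}\frac{F(k)}k=0,
\end{equation}
and raised the problem of finding the order of magnitude of $F(k)$.

A short construction improves the lower bound to $F(k)\gg k/\log k$. Make the middle term of the block divisible by high powers of all primes up to $k/2$, and use each remaining prime up to $k$ on one of the terms nearest to the middle. As far as we recall, Erd\H{o}s later credited a bound of this order to Ruzsa; we have not located the reference, and claim no novelty for it. We know of no better lower bound. Our first result removes the logarithm, and so disproves~\eqref{eq:conj}.

\begin{theorem}\label{thm:lower}
There is a constant $0<c<1/5$ such that, for every sufficiently large $k$, some positive integer $n$ satisfies
\[
 S_k(n+i)\ge\min(i,k/5)\qquad\text{for all }1\le i\le(1+c)k.
\]
\end{theorem}

In our examples $S_k(n+i)=i$ for all but $O(k/\log k)$ values of $i$. The second result says that every counterexample to~\eqref{eq:conj} has this shape, up to a shift and a reflection. Let $\kappa=0.2427\ldots$ be the positive solution of
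\begin{equation}\label{eq:kappa}
 (1+\kappa)\log(1+\kappa)-\kappa\log\kappa=2-2\log2.
\end{equation}

\begin{theorem}\label{thm:rigid}
Fix $\theta>0$. Suppose that $n\ge0$ and that $a_i=S_k(n+i)$ is at least $\theta k$ for all $1\le i\le k$. Then there is an integer $h$ with
\[
 (\theta-o(1))k\le h\le(\kappa+o(1))k
\]
such that one of the sequences $(a_1,\dots,a_k)$ and $(a_k,\dots,a_1)$ agrees with $(h+1,\dots,h+k)$ in all but $o(k)$ places. The error terms refer to $k\to\infty$ and are uniform in $n$.
\end{theorem}

The closest earlier structure theorem concerns the opposite inequality. Erd\H{o}s, Lacampagne and Selfridge~\cite{ELS} proved that if $a_i\le k$ for all $i$, then $a_1,\dots,a_k$ is a permutation of $1,\dots,k$, and they studied the permutations that occur.

The two theorems determine the order of $F(k)$ and improve both sides of~\eqref{eq:erdos}.

\begin{corollary}\label{cor:order}
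As $k\to\infty$,
\[
 ck\le F(k)\le(\kappa+o(1))k.
\]
In particular $F(k)\asymp k$, and $F(k)<k/4$ for all large $k$.
\end{corollary}

\begin{proof}
For the lower bound, use the indices $\floor{ck}<i\le\floor{ck}+k$ in Theorem~\ref{thm:lower}. For the upper bound, note that the range for $h$ in Theorem~\ref{thm:rigid} is empty when $\theta>\kappa$ and $k$ is large.
\end{proof}

We do not prove that $F(k)/k$ converges; see Section~\ref{sec:questions}.

\subsection*{Outline of the proofs}
The disproof of~\eqref{eq:conj} occupies Section~\ref{sec:lower}. Theorem~\ref{thm:rigid} is proved in Sections~\ref{sec:size}--\ref{sec:proof}, which can be read separately.

\emph{The construction.} If $n$ is divisible by high powers of all primes up to $k$, then $S_k(n+i)=i$ for every $i\le(1+c)k$, except when $i$ is a prime exceeding $k$. We repair each exception by giving it a prime between $k/5$ and $k$. All these primes are already in use, since moving a prime away from the residue class $0$ leaves its multiples uncovered. We find a configuration of $29$ primes, with $43$ multiples in the interval, in which $15$ of the primes can be moved so as to cover two of these multiples each. This leaves $14$ primes for $13$ multiples, and one prime is spare. There are $\gg k/\log k$ disjoint configurations. Linear equations in primes were earlier applied to a covering problem, that of large gaps between primes, by Ford, Green, Konyagin and Tao~\cite{FGKT}.

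\emph{The structure theorem.} The argument that gives the upper bound in~\eqref{eq:erdos} also shows that $a_i\asymp k$ for most $i$. We then proceed as follows.
\begin{enumerate}[label=(\arabic*)]
\item For $q=k/(\log k)^{O(1)}$, the multiples of $q$ in the block, divided by $q$, form a short block. By the large sieve, its position modulo the very small primes leaves only a few choices for its position modulo many larger primes.
\item Many pairs of short blocks therefore agree modulo many primes. This produces a fraction $u/v$, with $v\le k^{o(1)}$, that is congruent to $n$ modulo many primes (Proposition~\ref{prop:inverse}).
\item Applying the same result to the multiples of a large prime $p$ shows that $n\equiv u/v\pmod p$ for almost all $p$ (Lemma~\ref{lem:large}).
\item The ratio $a_i/|u+vi|$ now depends only on small primes, which behave independently. This forces $a_i\ge|u+vi|$ for almost all $i$ (Lemma~\ref{lem:small}). A bound for the product of the odd $a_i$ gives $v=1$ and the constant $\kappa$.
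\end{enumerate}
Step (2) is closely related to the inverse sieve of Xu~\cite[Section~4]{X}, who also attaches a lattice point to each large common divisor and uses the larger sieve to find lines with a common intercept. There the residue restrictions come from level lowering, and require the terms to be almost perfect powers. Here they are deduced from the sizes of the smooth parts alone.

\section{Notation and tools}\label{sec:tools}

The letter $p$ denotes a prime, and $\nu_p$ is the $p$-adic valuation. An integer is \emph{$y$-rough} if it has no prime factor at most $y$. We use the prime number theorem and the estimates of Mertens without comment.

\subsection{Linear forms in primes}

\begin{lemma}\label{lem:GT}
Fix nonzero integer linear forms $\psi_1,\dots,\psi_t$ in $r$ variables. Suppose that each form involves at most two variables, that no two forms involve the same set of variables, and that for every $p$ there is an integer point at which no form is divisible by $p$. Fix a closed box $B\subset\mathbb R^r$ of positive volume on which all the forms are positive. Then for large $k$ there are $\gg k^r/(\log k)^t$ integer points of $kB$ at which all the forms take prime values.
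\end{lemma}

\begin{proof}
Green and Tao~\cite[Corollary~1.7]{GT} proved the Hardy--Littlewood asymptotic for all systems of complexity at most $2$, and the hypothesis modulo $p$ makes the singular series positive. Our system has complexity at most $1$: for each $i$, the other forms can be covered by two classes, neither of which has $\psi_i$ in its span. Indeed, if $\psi_i$ involves $x$ and $x'$, take the forms that omit $x$ and those that omit $x'$. If $\psi_i$ involves only $x$, take the forms that omit $x$ and the remaining ones. The latter involve pairwise distinct second variables.
\end{proof}

\subsection{Sieves}
We need the standard upper bound sieve and its fundamental lemma; see~\cite[Chapter~6]{IK}.

\begin{lemma}\label{lem:sieve}
Fix $r,A\ge1$. Let $B$ be a product of $r$ intervals of $X$ consecutive integers, and let $2\le z\le X$. For each $p\le z$ let $\Omega_p$ be a proper subset of $(\Z/p\Z)^r$ with $|\Omega_p|\le Ap^{r-1}$, and put $V=\prod_{p\le z}(1-|\Omega_p|/p^r)$. The number of points of $B$ that avoid $\Omega_p$ for every $p\le z$ is $O_{r,A}(X^rV)$. It is $(1+o(1))X^rV$ as $\log X/\log z\to\infty$, uniformly in $B$ and in the sets $\Omega_p$.
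\end{lemma}

The large sieve is used as a variance bound~\cite[Chapter~7]{IK}. If $Z\subseteq\{1,\dots,m\}$ has $Z(p,b)$ elements in the class $b$ modulo $p$, then
\begin{equation}\label{eq:large-sieve}
 \sum_{p\le Q}p\sum_{b\bmod p}\Bigl(Z(p,b)-\frac{|Z|}p\Bigr)^2\le(m+Q^2)|Z|.
\end{equation}

\section{Blocks with large smooth parts}\label{sec:lower}

\subsection{A configuration with a spare prime}
Consider $14$ integer variables $q_j,s_j,t_j$ ($1\le j\le4$) and $d_1,d_2$, in the ranges
\begin{equation}\label{eq:box}
 \frac{q_j}k\in[0.224,0.226],\qquad\frac{d_1}k,\frac{d_2}k\in[0.374,0.376],\qquad\frac{s_j}k,\frac{t_j}k\in[0.524,0.526].
\end{equation}
Let $\Psi$ be the system of $29$ forms consisting of the variables themselves and
\begin{equation}\label{eq:forms}
\begin{gathered}
 s_j+2q_j,\qquad t_j+2q_j\qquad(1\le j\le4),\\
 q_1+2d_1,\qquad4q_4-d_2,\\
 4q_1-q_4,\qquad2d_1-q_2,\qquad4q_2-d_2,\qquad2d_2-q_3,\qquad4q_3-d_1.
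\end{gathered}
\end{equation}
A \emph{configuration} is a point satisfying~\eqref{eq:box} at which the forms of $\Psi$ take $29$ distinct prime values. All these primes lie in $(k/5,k)$. The $23$ of them other than $q_1,\dots,q_4,d_1,d_2$ lie in $[0.52k,0.978k]$.

\begin{lemma}\label{lem:spare}
In any configuration one can choose $28$ of the primes, and one residue class modulo each, so that these classes cover every positive integer up to $1.02k$ that is divisible by one of the $29$ primes.
\end{lemma}

\begin{proof}
By~\eqref{eq:box}, the integers to be covered are
\[
 q_j,\ 2q_j,\ 3q_j,\ 4q_j\quad(1\le j\le4),\qquad d_1,\ 2d_1,\ d_2,\ 2d_2,
\]
and the other $23$ primes themselves. There are $43$ in all. In each row of the following table, the two integers on the right are congruent modulo the prime on the left.
\[
\begin{array}{l|ll}
 \text{modulus}&\multicolumn{2}{l}{\text{integers covered}}\\ \hline
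 q_j\quad(1\le j\le4)&s_j&s_j+2q_j\\
 t_j\quad(1\le j\le4)&2q_j&t_j+2q_j\\
 d_1&q_1&q_1+2d_1\\
 d_2&4q_4-d_2&4q_4\\
 4q_1-q_4&q_4&4q_1\\
 2d_1-q_2&q_2&2d_1\\
 4q_2-d_2&d_2&4q_2\\
 2d_2-q_3&q_3&2d_2\\
 4q_3-d_1&d_1&4q_3
\end{array}
\]
Thus $15$ moduli cover $30$ of the integers. The $13$ integers left are the four numbers $3q_j$, the four primes $t_j$, and the five primes in the last line of~\eqref{eq:forms}. We cover them one at a time, using $13$ of the $14$ unused moduli.
\end{proof}

\subsection{Disjoint configurations}

\begin{lemma}\label{lem:disjoint}
There is a constant $c_1>0$ such that, for large $k$, one can find at least $c_1k/\log k$ configurations, no two of which have a prime in common.
\end{lemma}

\begin{proof}
Each form of $\Psi$ involves at most two variables, and no two involve the same set. When all variables equal $1$, every form equals $1$ or $3$, so there is no obstruction at any $p\ne3$. For $p=3$ take
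\[
 q_2=q_4=d_1=1,\qquad q_1=q_3=d_2=-1,\qquad s_j=t_j=-q_j.
\]
Then every form equals $\pm1$ or $\pm5$. Hence Lemma~\ref{lem:GT} applies. Two forms agree at only $O(k^{13})$ points of the box, so the number of configurations is $\gg k^{14}/(\log k)^{29}$.

Next fix a form $\psi\in\Psi$ and a prime $P\in(k/5,k)$. We claim that
\begin{equation}\label{eq:degree}
 \#\{\text{configurations with }\psi=P\}\ll\frac{k^{13}}{(\log k)^{28}}.
\end{equation}
Some variable has coefficient $\pm1$ in $\psi$, so the other $13$ variables parametrize the hyperplane $\psi=P$. Let $29<p\le\sqrt k$. The forms of $\Psi$ are pairwise nonproportional modulo $p$, so none of the other $28$ forms is constant on this hyperplane modulo $p$. Since $p\nmid P$, the hyperplane spans $\mathbb F_p^{14}$, so no two of their restrictions are proportional. Their zero sets are therefore $28$ distinct affine hyperplanes in $\mathbb F_p^{13}$, whose union has $28p^{12}+O(p^{11})$ points. A configuration avoids this union, and Lemma~\ref{lem:sieve} gives~\eqref{eq:degree}.

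Take a maximal family of configurations with pairwise disjoint sets of primes, and let $J$ be its size. Every configuration contains one of the $29J$ primes of the family. By~\eqref{eq:degree},
\[
 \frac{k^{14}}{(\log k)^{29}}\ll J\,\frac{k^{13}}{(\log k)^{28}},
\]
as required.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $c=\min(c_1/2,1/50)$. For large $k$ there are fewer than $c_1k/\log k$ primes in $(k,(1+c)k]$. By Lemma~\ref{lem:disjoint} we can assign to them configurations with pairwise disjoint sets of primes. Let $\mathcal M\subset(k/5,k)$ be the union of these sets.

We choose a class $\rho_p$ modulo each $p\in\mathcal M$. In every configuration, $28$ of the classes are given by Lemma~\ref{lem:spare}. The last class is chosen to contain the prime of $(k,(1+c)k]$ to which the configuration was assigned. By the Chinese remainder theorem there is a positive integer $n$ such that
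\[
 n\equiv-\rho_p\pmod p\quad(p\in\mathcal M),\qquad n\equiv0\pmod{p^k}\quad(p\le k,\ p\notin\mathcal M).
\]

Let $1\le i\le(1+c)k$. If all prime factors of $i$ are at most $k$ and lie outside $\mathcal M$, then $i$ divides $n+i$, and $S_k(n+i)\ge i$. Otherwise $i$ is either a prime exceeding $k$ or a multiple of a prime in $\mathcal M$. In both cases $i\equiv\rho_p\pmod p$ for some $p\in\mathcal M$. Then $p$ divides $n+i$, and $S_k(n+i)\ge p>k/5$.
\end{proof}

\section{The size of the smooth parts}\label{sec:size}

We turn to Theorem~\ref{thm:rigid}. By~\eqref{eq:erdos} we may assume $\theta\le1$. In this section and in Section~\ref{sec:proof}, we suppose that
\begin{equation}\label{eq:hyp}
 a_i=S_k(n+i)\ge\theta k\qquad(1\le i\le k),
\end{equation}
and implied constants may depend on $\theta$. The next lemma uses the classical deletion argument of Erd\H{o}s; compare~\cite{ES} and~\cite[Lemma~2.1]{X}.

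\begin{lemma}\label{lem:size}
For $T\ge2$ let $\mathcal B_T=\{i:a_i>Tk\}$. Uniformly in $T$,
\begin{equation}\label{eq:tail}
 |\mathcal B_T|\ll\frac k{\log T}+\frac k{\log k},\qquad
 \sum_{i\in\mathcal B_T}\ \sum_{p\mid a_i}\log p\ll\frac{k\log k}{\log T}+k.
\end{equation}
Moreover, there is a set $\mathcal O$, obtained by removing at most $\pi(k)$ elements from the set of $i$ with $n+i$ odd, such that
\begin{equation}\label{eq:odd}
 \sum_{i\in\mathcal O}\log\frac{a_i}k\le\bigl(1-2\log2+o(1)\bigr)\frac k2.
\end{equation}
\end{lemma}

\begin{proof}
For each $p\le k$ choose an index $i_p$ at which $\nu_p(n+i)$ is maximal, and remove the full power of $p$ from $a_{i_p}$. Call the resulting numbers $a_i'$, and let $I$ be the set of chosen indices. For $i\ne i_p$ we have $\nu_p(n+i)\le\nu_p(i-i_p)$. Hence $\prod_ia_i'$ divides $(k-1)!$, and
\[
 \sum_{i\notin I}\log\frac{a_i}{\theta k}\le k\log k-(k-\pi(k))\log(\theta k)\ll k.
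\]
The summands are nonnegative, so the first bound in~\eqref{eq:tail} holds even for $\mathcal B=\mathcal B_T\cup I$. Also
\[
 \sum_{i\in\mathcal B}\log a_i'\le k\log k-(k-|\mathcal B|)\log(\theta k)\le|\mathcal B|\log k+O(k).
\]
Each prime was removed only once, and $\sum_{p\le k}\log p\ll k$. This gives the second bound.

Now apply the same deletion, for odd $p\le k$, to the $K=k/2+O(1)$ odd terms of the block. Let $\mathcal O$ be the set of indices of odd terms that are never chosen. Then $\prod_{i\in\mathcal O}a_i$ divides the odd part of $(K-1)!$, and so
\[
 \sum_{i\in\mathcal O}\log\frac{a_i}k\le K\log K-K-K\log2-(K-\pi(k))\log k+O(\log k).
\]
Since $\pi(k)\log k\sim k$, this is~\eqref{eq:odd}.
\end{proof}

\section{A rational approximation}\label{sec:inverse}

This section does not assume~\eqref{eq:hyp}. Put $Y(k)=\exp\bigl((\log k)^{2/3}\bigr)$.

\begin{proposition}\label{prop:inverse}
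There is an absolute constant $\varepsilon_0>0$ with the following property. Let $T\ge2$, let $k$ be large in terms of $T$, and let $n\ge0$. Suppose that, for all but at most $\varepsilon_0k$ indices $1\le i\le k$, the integer $n+i$ has a divisor $b_i\in[k/T,Tk]$ such that $(n+i)/b_i$ is $k$-rough. Then there are coprime integers $u,v$ with $1\le v\le Y(k)$ and $|u|\le kY(k)$ such that
\begin{equation}\label{eq:inverse}
 \sum_{\substack{Y(k)<p\le\sqrt k\\ p\,\nmid\,vn-u}}\frac1p\ll_T1.
\end{equation}
\end{proposition}

\begin{proof}
Put $y=(\log k)^{1/2}$, and let $\mathcal P$ be the set of primes in $(y^4,y^6]$. For an integer $w$ define
\[
 \mu(w)=\sum_{p\in\mathcal P,\ p\mid w}\frac1p.
\]
For large $k$ we have $\sum_{p\in\mathcal P}1/p\le1$. Since $y^4=(\log k)^2$, we also have
\begin{equation}\label{eq:mu-small}
 \mu(w)\ll1/\log k\qquad(0<|w|\le k^4).
\end{equation}

\step{Factorizing the divisors.}
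Let $\mathcal I_0=\mathcal P$, and for $1\le r\le16$ let $\mathcal I_r$ be the set of primes in $(y^{(15+r)/32},y^{(16+r)/32}]$. These sets are disjoint, and $\sigma_r=\sum_{p\in\mathcal I_r}1/p\asymp1$. Put
\[
 f(i)=\prod_{r=0}^{16}\#\{p\in\mathcal I_r:p\mid n+i\}.
\]
Expanding $f$ and $f^2$ gives $y^{O(1)}$ congruence conditions. Hence the mean of $f$ over $1\le i\le k$ is $\prod_r\sigma_r+o(1)$, and the mean of $f^2$ is at most $\prod_r(\sigma_r+\sigma_r^2)+o(1)$. By Cauchy--Schwarz, $f(i)>0$ for at least $3\varepsilon_0k$ indices, with an absolute $\varepsilon_0>0$. This defines $\varepsilon_0$. For these indices $S_y(n+i)\ge y^8$, and $n+i$ has a prime factor in $\mathcal P$.

When $b_i$ exists, it is divisible by $S_k(n+i)$. Summing over such $i$, we get
\[
 \sum_i\log S_y(n+i)\le\sum_{p\le y}\ \sum_{p^e\le Tk}\Bigl(\frac k{p^e}+1\Bigr)\log p\le2k\log y.
\]
With $U=2/\varepsilon_0$, at most $\varepsilon_0k$ of them have $S_y(n+i)>y^U$. For at least $\varepsilon_0k$ indices we can therefore fix a factorization
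\begin{equation}\label{eq:factor}
 b_i=spq,\qquad s=S_y(n+i)\in[y^8,y^U],\qquad p\in\mathcal P.
\end{equation}
Here $q$ belongs to the set $\mathcal Q_0$ of $y$-rough integers in $[ky^{-U-7},k]$. Applying Lemma~\ref{lem:sieve} on $O(\log y)$ dyadic intervals shows that, for any set $\mathcal E$ of primes in $(y,\sqrt k]$,
\begin{equation}\label{eq:rough}
 \sum_{\substack{q\in\mathcal Q_0\\ p\,\nmid\,q\text{ for all }p\in\mathcal E}}\frac1q\ll\exp\Bigl(-\sum_{p\in\mathcal E}\frac1p\Bigr).
\end{equation}
In particular $\sum_{q\in\mathcal Q_0}1/q\ll1$.

A pair $(p,q)$ occurring in~\eqref{eq:factor} has $pq\le k$, and so occurs for at most $2k/(pq)$ indices. Call it \emph{rich} if it occurs for at least $\delta_1k/(pq)$ indices. If the absolute constant $\delta_1>0$ is small enough, the other pairs account for at most $\varepsilon_0k/2$ indices. Then the sum of $1/(pq)$ over the rich pairs is at least $\varepsilon_0/4$. Hence there are an absolute $\delta_2>0$ and a set $\mathcal Q\subseteq\mathcal Q_0$ with
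\begin{equation}\label{eq:rich}
 \sum_{q\in\mathcal Q}\frac1q\gg1,\qquad\sum_{p:\ (p,q)\text{ rich}}\frac1p\ge\delta_2\quad(q\in\mathcal Q).
\end{equation}
For the rest of the proof, implied constants may depend on $T$.

\step{Restricting the residues.}
For $q\in\mathcal Q$ put
\[
 n_q=\floor{n/q},\qquad r_q=qn_q-n\in(-q,0],\qquad m_q=\lceil k/q\rceil.
\]
Every multiple of $q$ in the block has the form $q(n_q+j)$ with $1\le j\le m_q$. Let $M$ be the product, over the primes $p\le y$, of the least power of $p$ exceeding $y^U$. Then $\log M\ll y$. Partition $\mathcal Q$ into \emph{cells} according to the pair $(m_q,\,n_q\bmod M)$. There are $e^{O(y)}$ cells, and the elements of one cell differ by a factor of at most $2$.

Fix a cell $\mathcal C$, and write $m$ for the common value of $m_q$. For $p\in\mathcal P$ let $P$ be the power of two with $P<p\le2P$. The set
\[
 Z_P=\Bigl\{1\le j\le m:\ \frac m{4TP}\le S_y(n_q+j)\le\min\Bigl(\frac{Tm}P,y^U\Bigr)\Bigr\}
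\]
is the same for all $q\in\mathcal C$, by the choice of $M$. Each value $s$ allowed for $S_y(n_q+j)$ satisfies $m/s\ge P/T\ge y$. By Lemma~\ref{lem:sieve}, it is taken $O(m/(s\log y))$ times. Summing over $s$ gives
\begin{equation}\label{eq:Z}
 |Z_P|\ll m/\log y.
\end{equation}

If $4P^2\le m$, let $\Lambda_p$ be the set of classes modulo $p$ that contain at least $\delta_1m/(2p)$ elements of $Z_P$. Otherwise put $\Lambda_p=\emptyset$. We claim that
\begin{equation}\label{eq:list}
 -n_q\bmod p\in\Lambda_p\qquad\text{whenever $q\in\mathcal C$ and $(p,q)$ is rich}.
\end{equation}
Indeed, let $i$ have the factorization~\eqref{eq:factor}, and write $n+i=q(n_q+j)$. Then $p\mid n_q+j$ and
\[
 S_y(n_q+j)=s=\frac{b_i}{pq}\in\Bigl[\frac m{2Tp},\frac{Tm}p\Bigr],
\]
so $j\in Z_P$. Also $m\ge sp/T\ge y^8p/T\ge4P^2$. There are at least $\delta_1k/(pq)\ge\delta_1m/(2p)$ such $j$, which proves~\eqref{eq:list}.

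By~\eqref{eq:Z}, we have $|Z_P|\le\delta_1m/4$ for large $k$. The large sieve~\eqref{eq:large-sieve} therefore gives
\[
 \frac{\delta_1^2m^2}{16}\sum_{\substack{p\in\mathcal P\\ P<p\le2P}}\frac{|\Lambda_p|}p\le2m|Z_P|\ll\frac{m^2}{\log y}.
\]
There are $O(\log y)$ values of $P$, so
\begin{equation}\label{eq:short-lists}
 \sum_{p\in\mathcal P}\frac{|\Lambda_p|}p\ll1.
\end{equation}

\step{Counting pairs.}
Put $Y_0=\exp((\log k)^{3/5})$. The cells with fewer than $k/Y_0$ elements contribute at most $e^{O(y)}/Y_0=o(1)$ to $\sum1/q$, and we discard them. Let $\mathcal C$ be a remaining cell, with $N$ elements. We count congruent pairs, as in Gallagher's larger sieve~\cite{G}.

For $b\in\Lambda_p$, let $N_{p,b}$ be the number of $q\in\mathcal C$ with $-n_q\equiv b\pmod p$. By~\eqref{eq:rich} and~\eqref{eq:list}, $\sum_{p,b}N_{p,b}/p\ge\delta_2N$. Cauchy--Schwarz and~\eqref{eq:short-lists} now give
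\[
 \sum_{q,q'\in\mathcal C}\mu(n_q-n_{q'})\ge\sum_{p\in\mathcal P}\sum_{b\in\Lambda_p}\frac{N_{p,b}^2}p\ge3\delta N^2
\]
for some $\delta=\delta(T)>0$. Call distinct $q,q'\in\mathcal C$ \emph{close} if $\mu(n_q-n_{q'})\ge\delta$. Since $\mu\le1$ and $N$ is large, at least $\delta N^2$ ordered pairs are close.

Let $\mathcal R$ be the set of reduced fractions $u/v$ with $1\le v\le k$, $|u|\le k^2$ and $\mu(vn-u)\ge\delta/2$. It does not depend on the cell. For a close pair, the identity
\[
 qq'(n_q-n_{q'})=(q'-q)n-(qr_{q'}-q'r_q)
\]
shows that
\begin{equation}\label{eq:intercept}
 \frac{qr_{q'}-q'r_q}{q'-q}\in\mathcal R.
\end{equation}
Here we applied~\eqref{eq:mu-small} to the factor cancelled in reducing the fraction. If $u/v$ and $u'/v'$ are distinct elements of $\mathcal R$, a prime dividing both $vn-u$ and $v'n-u'$ divides $uv'-u'v$. By~\eqref{eq:mu-small}, such primes of $\mathcal P$ have reciprocal sum $o(1)$. Any $\lceil4/\delta\rceil$ elements of $\mathcal R$ would thus give a subset of $\mathcal P$ with reciprocal sum at least $2-o(1)$. Hence $|\mathcal R|\ll1$.

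\step{Finding the fraction.}
The fraction in~\eqref{eq:intercept} is minus the intercept of the line through $(q,r_q)$ and $(q',r_{q'})$. In each remaining cell, at least $\delta N/2$ elements $q$ have at least $\delta N/2$ close partners, and then $\gg N$ of these partners give the same element of $\mathcal R$. We sum over the cells and use $|\mathcal R|\ll1$ once more. This gives one fraction $u/v\in\mathcal R$ and a set $\mathcal Q'\subseteq\mathcal Q$ with $\sum_{q\in\mathcal Q'}1/q\gg1$, such that for each $q\in\mathcal Q'$ the line through $(0,-u/v)$ and $(q,r_q)$ contains $\gg k/Y_0$ integer points of $[1,k]\times[-k,0]$.

Write the slope of this line as $\alpha/\beta$ in lowest terms, with $\beta\ge1$. Successive integer points on it differ by $(\beta,\alpha)$, so $|\alpha|,\beta\ll Y_0$. From
\[
 \beta(r_q+u/v)=\alpha q
\]
we see that $v\mid\beta$ and $|u|\le|\alpha q-\beta r_q|\ll kY_0$. For large $k$, this gives $v\le\beta\le Y(k)$ and $|u|\le kY(k)$. Moreover
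\[
 \frac\beta v(vn-u)=\beta(n+r_q)-\alpha q\equiv0\pmod q.
\]
Thus every prime factor of $q$ exceeding $Y(k)$ divides $vn-u$. No element of $\mathcal Q'$ is then divisible by a prime occurring in~\eqref{eq:inverse}, and~\eqref{eq:rough} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:proof}

We return to the hypothesis~\eqref{eq:hyp}, and say that a property holds for \emph{almost all} $i$ if it fails for $o(k)$ indices. By~\eqref{eq:tail}, Proposition~\ref{prop:inverse} applies with $b_i=a_i$ and a constant $T$ depending only on $\theta$. Let $u,v$ be the resulting integers, and put
\[
 Y=Y(k),\qquad W=vn-u,\qquad t_i=u+vi.
\]
Then
\begin{equation}\label{eq:t}
 v(n+i)=W+t_i,\qquad|t_i|\le2kY.
\end{equation}

\subsection{Large primes}

\begin{lemma}\label{lem:large}
We have $\displaystyle\sum_{p\le k,\ p\nmid W}\frac{\log p}p=o(\log k)$.
\end{lemma}

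\begin{proof}
Fix $T\ge2$ and $0<\eta<1$, and let $Y<p\le k^{1-\eta}$. The multiples of $p$ in the block are $p(n'+j)$ for $1\le j\le m$, where $n'=\floor{n/p}$ and $k/(2p)\le m\le2k/p$. Call $p$ \emph{bad} if more than $\varepsilon_0m$ of them have index in $\mathcal B_T$. By~\eqref{eq:tail},
\begin{equation}\label{eq:bad}
 \sum_{p\text{ bad}}\frac{\log p}p\ll\frac{\log k}{\log T}+1.
\end{equation}

Suppose that $p$ is not bad. We apply Proposition~\ref{prop:inverse} to the block $n'+1,\dots,n'+m$, with the divisors $a_i/p\in[\theta m/2,2Tm]$. It gives integers $u',v'$ with $1\le v'\le Y$ and $|u'|\le mY$. Put $r=pn'-n\in(-p,0]$. The integer
\[
 vp(v'n'-u')-v'W=v'(u+vr)-vpu'
\]
has absolute value at most $k^2$. It is divisible by all primes in $(Y,\sqrt m]$ outside a set with reciprocal sum $O_T(1)$. The primes in this interval have reciprocal sum $\frac13\log\log k+O_\eta(1)$, whereas the prime factors exceeding $Y$ of a positive integer up to $k^2$ have reciprocal sum $o(1)$. So the integer is zero. As $v'<p$, it follows that $p\mid u+vr$, and hence $p$ divides $W=vpn'-(u+vr)$.

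By~\eqref{eq:bad}, the sum in the lemma is $O\bigl((\eta+1/\log T)\log k+\log Y\bigr)$ for large $k$, with a constant independent of $\eta$ and $T$. Since $\eta$ and $T$ are arbitrary, the lemma follows.
\end{proof}

Let $g_i$ be the product of the primes $p\le k$ that divide both $W$ and $n+i$. It divides $a_i$, and by~\eqref{eq:t} it divides $t_i$. Lemma~\ref{lem:large} gives
\[
 \sum_{i=1}^k\log g_i\ge\sum_{p\le k,\ p\mid W}\Bigl(\frac kp-1\Bigr)\log p=(1-o(1))k\log k.
\]
At most one index has $t_i=0$, and it contributes $O(k)$. For the other indices, the numbers $\log(2kY/g_i)$ are nonnegative and have sum $o(k\log k)$. There is thus a number $z=k^{o(1)}$, which we take to be at least $Y$, such that $2kY/g_i\le z$ for almost all $i$. By~\eqref{eq:tail}, $a_i\le2kY$ for almost all $i$. For almost all $i$, both $a_i/g_i$ and $|t_i|/g_i$ are therefore positive integers up to $z$, and
\begin{equation}\label{eq:ratio}
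 \frac{a_i}{|t_i|}=\frac{S_z(n+i)}{S_z(|t_i|)}.
\end{equation}

\subsection{Small primes}

\begin{lemma}\label{lem:small}
We have $v\ll1$ and $\max_i|t_i|\ll k$. For almost all $i$,
\begin{equation}\label{eq:structure}
 a_i=|t_i|\prod_{p\mid v}p^{\nu_p(n+i)}.
\end{equation}
\end{lemma}

\begin{proof}
We use the probabilistic model of Kubilius~\cite{K}, for two linear forms.

\step{The model.}
For $p\le z$ let $x_p$ be independent and uniformly distributed in the $p$-adic integers, and put
\[
 D_1=\prod_{p\le z}p^{\nu_p(n+x_p)},\qquad D_2=\prod_{p\le z}p^{\nu_p(u+vx_p)}.
\]
We claim that for a uniformly chosen index $i$, the distribution of $(S_z(n+i),S_z(|t_i|))$ differs from that of $(D_1,D_2)$ by $o(1)$ in total variation. (The possible index with $t_i=0$ can be ignored.) The means of $\log D_1$ and $\log D_2$ are $O(\log z)$, so $D_1,D_2\le k^{1/4}$ with probability $1-o(1)$. It suffices to show that each pair $(d_1,d_2)$ of $z$-smooth integers up to $k^{1/4}$ has the same probability in both distributions, up to a uniform factor $1+o(1)$.

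The conditions $d_1\mid n+i$ and $d_2\mid t_i$ are either inconsistent or define one class $i=i_0+Lj$, where $L=\lcm(d_1,d_2)\le\sqrt k$. On this class $(n+i)/d_1$ and $t_i/d_2$ are linear in $j$. Requiring both to be prime to $p$ excludes either all classes of $j$ modulo $p$, or at most two. If the conditions are inconsistent, or if some prime excludes every class, both probabilities vanish. Otherwise the asymptotic formula of Lemma~\ref{lem:sieve} proves the claim.

\step{Bounding the progression.}
Put $\xi_p=(\nu_p(n+x_p)-\nu_p(u+vx_p))\log p$, and write
\[
 \log(D_1/D_2)=G_1+G_2,\qquad G_1=\sum_{p\le z,\ p\nmid v}\xi_p,\qquad G_2=\sum_{p\mid v}\xi_p.
\]
For $p\nmid v$, the substitution $x_p\mapsto-n-u/v-x_p$ changes the sign of $\xi_p$. Thus $G_1$ is a sum of independent symmetric variables. For $p\mid v$ we have $p\nmid u$, so $\xi_p=\nu_p(n+x_p)\log p\ge0$.

It follows that $G_1+G_2\ge0$ with probability at least $1/2$. By~\eqref{eq:ratio}, $a_i\ge|t_i|$ for at least $(1/2-o(1))k$ indices. Let $H=\max_i|t_i|$. Since the $t_i$ form an arithmetic progression, $|t_i|\ge H/10$ for all but $k/4$ indices. By~\eqref{eq:tail}, there is a constant $T_1\ge2$ such that $a_i\le T_1k$ for all but $k/8$ indices. Some index has all three properties, and so $H\le10T_1k$. As $v(k-1)\le2H$, we also have $v\ll1$.

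\step{Removing the symmetric part.}
Put $C=\log(10T_1/\theta)$. By~\eqref{eq:hyp} and~\eqref{eq:ratio}, $\Prob(G_1+G_2<-C)=o(1)$. The event $G_2=0$ is independent of $G_1$ and has probability $\prod_{p\mid v}(1-1/p)\gg1$. Hence $\Prob(G_1<-C)=o(1)$, and by symmetry $\Prob(|G_1|>C)=o(1)$. L\'evy's inequality for independent symmetric variables~\cite[Proposition~2.3]{LT} gives
\[
 \Prob\Bigl(\max_{p\le z,\ p\nmid v}|\xi_p|>C\Bigr)\le2\,\Prob(|G_1|>C)=o(1).
\]
By independence, the sum of $\Prob(|\xi_p|>C)$ over these primes is $o(1)$ as well.

If $W=0$, then $\xi_p=0$ for $p\nmid v$. If $W\ne0$ and $p\nmid v$, the numbers $v(n+x_p)$ and $u+vx_p$ differ by $W$. Their valuations differ by at least $j\ge1$ exactly when one of them is at least $\nu_p(W)+j$. Therefore
\[
 \Prob(|\xi_p|\ge j\log p)=2p^{-\nu_p(W)-j}\qquad(j\ge1).
\]
Comparing $j=1$ with $j=\floor{C/\log p}+1$, we find that $\Prob(\xi_p\ne0)\le e^C\,\Prob(|\xi_p|>C)$. So with probability $1-o(1)$ we have $\xi_p=0$ for all $p\le z$ not dividing $v$. Together with~\eqref{eq:ratio}, this proves~\eqref{eq:structure}.
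\end{proof}

\subsection{The odd terms}
We first show that $\min_i|t_i|\ge(\theta-o(1))k$. Fix $\varepsilon>0$, and suppose that $|t_i|\le(\theta-\varepsilon)k$ for some $i$. Since $v\ll1$, the inequality $|t_i|<\theta k$ then holds for $\gg_\varepsilon k$ consecutive indices, and $n+i$ is prime to $v$ for a positive proportion of them. For large $k$, this contradicts~\eqref{eq:hyp} and~\eqref{eq:structure}.

In particular, all the $t_i$ have the same sign. Read forwards or backwards, the numbers $|t_i|$ are therefore
\[
 h+v,\ h+2v,\ \dots,\ h+kv,\qquad\text{where }(\theta-o(1))k\le h\ll k.
\]
By~\eqref{eq:structure}, $a_i\ge|t_i|$ for almost all $i$, and by~\eqref{eq:hyp}, $a_i\gg|t_i|$ for all $i$. The set $\mathcal O$ in Lemma~\ref{lem:size} consists of every second index, with $o(k)$ omissions. Thus~\eqref{eq:odd} implies
\begin{equation}\label{eq:final}
 \int_0^1\log\Bigl(\frac hk+vx\Bigr)dx\le1-2\log2+o(1).
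\end{equation}
If $v\ge2$, the integral is at least $\log2-1$, which exceeds $1-2\log2$ because $e^2<8$. Hence $v=1$ for large $k$, and~\eqref{eq:structure} says that $a_i=|t_i|$ for almost all $i$. Finally,
\[
 \int_0^1\log(\lambda+x)\,dx=(1+\lambda)\log(1+\lambda)-\lambda\log\lambda-1
\]
is strictly increasing in $\lambda>0$. So~\eqref{eq:kappa} and~\eqref{eq:final} give $h\le(\kappa+o(1))k$, and Theorem~\ref{thm:rigid} is proved.

\section{Further questions}\label{sec:questions}

We have not tried to optimize the constant $c$. Theorem~\ref{thm:rigid} suggests that the best constant is governed by a covering problem like the one in Section~\ref{sec:lower}, with all possible configurations allowed. The bound $\kappa$ takes account only of the supply of odd positions in that problem.

\begin{question}
Does $F(k)/k$ tend to a limit? Is $\limsup F(k)/k$ smaller than $\kappa$?
\end{question}

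Erd\H{o}s and Graham~\cite{EG} asked whether $S_k(n+1),\dots,S_k(n+k)$ always take $\gg k$ distinct values. In a counterexample, almost all of these numbers would be $o(k)$. Our argument does not reach this situation, because Proposition~\ref{prop:inverse} requires $T$ to be fixed.

\begin{question}
Does a form of Proposition~\ref{prop:inverse} hold for $T=k^{o(1)}$?
\end{question}

\end{document}
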